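\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{\bf Uniform-in-time bounds for a long-wave unstable thin film equation with convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fourth-order degenerate parabolic equation for a thin viscous film that coats a rotating horizontal cylinder under gravity. Chugunova, Pugh and Taranets constructed global nonnegative weak solutions from data of finite entropy. Their $H^1$ bound grows in time, and they left open whether a solution can become unbounded as $t\to\infty$. We prove that it cannot, for any mass and any values of the parameters. All of these solutions enter a ball in $H^1$ whose radius depends on the data only through the mass and does not depend on the rotation rate. The uniform bound does not involve the initial entropy. As a result, every nonnegative $H^1$ initial datum, including one with dry regions, gives rise to a globally bounded weak solution.
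\end{abstract}

\textbf{keywords:} fourth-order degenerate parabolic equations, thin liquid films, coating flows, entropy estimates, absorbing ball

\section{Introduction}

A viscous liquid can be kept on a horizontal cylinder by turning the cylinder about its axis. Gravity drains the liquid downwards, the wall carries it back up, and surface tension resists sharp variations in thickness. Moffatt \cite{Moff} derived a lubrication model for the first two effects. With surface tension included, one obtains Pukhnachov's equation \cite{Pukh}
\begin{equation}\label{Pukh}
h_t+\bigl(h-\tfrac{\mu}{3}h^3\cos x\bigr)_x+\tfrac{\chi}{3}\bigl(h^3(h_x+h_{xxx})\bigr)_x=0 .
\end{equation}
Here $h\ge0$ is the film thickness, $x$ is the angle, and $\mu$ and $\chi$ measure gravity and surface tension.

The theory of nonnegative solutions of such equations begins with the work of Bernis and Friedman \cite{BF} on
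\begin{equation}\label{TFE}
h_t+(h^nh_{xxx})_x=0 .
\end{equation}
Further entropy estimates, global and local, were found in \cite{BBD,Bernis1,BP1}. Bertozzi and Pugh \cite{BP2} treated a destabilizing second-order term, and obtained bounds that are uniform in time from a decreasing energy.

Chugunova, Pugh and Taranets \cite{CPT} studied the following generalization of (\ref{Pukh}):
\begin{equation}\label{main}
h_t+\bigl(h^3(a_0h_{xxx}+a_1h_x+a_2w'(x))\bigr)_x+a_3h_x=0,
\end{equation}
with $a_0>0$ and $w$ periodic. For nonnegative $h_0\in H^1$ with $\int 1/h_0<\infty$ they constructed a global nonnegative weak solution with $\|h(t)\|_{H^1}^2\le C(1+t)$. If $a_2a_3=0$, their energy decreases and the solution is bounded. If $a_2a_3\ne0$, as in (\ref{Pukh}), the rotation does work on the film, and they left open the possibility of unbounded growth in infinite time.

In this paper we exclude that possibility. For the solutions of \cite{CPT} we prove
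\begin{equation}\label{bound}
\|h_x(t)\|_2\le R+C_0\min\Bigl\{\|h_0'\|_2,\ \Bigl(\frac{M\,\mathcal L(h_0)}{a_0\,t}\Bigr)^{1/4}\Bigr\}\qquad\text{for all }t>0 .
\end{equation}
Here $M$ is the mass, $\bar h$ is the mean thickness, and
\[
\mathcal L(h_0)=\int\log(\bar h/h_0)\,dx\in[0,\infty].
\]
The constant $C_0$ is absolute. The radius $R$ is independent of $a_3$ and depends on $h_0$ only through $M$. The first entry of the minimum gives a uniform bound and the second gives an absorbing ball. Since $\int1/h_0$ does not occur in (\ref{bound}), we also obtain bounded global solutions for all nonnegative $H^1$ data.

The difficulty comes from the cubic mobility. For $1/2<n<3$, Bernis's inequalities \cite{Bernis2} show that, at fixed mass, a large value of $\int h_x^2$ forces a large dissipation $\int h^nh_{xxx}^2$. For $n=3$ this fails. A narrow parabolic drop on a very thin film can have large energy and almost no dissipation. The entropy $\int1/h$ is dissipated rapidly by such a drop, but its available bound grows in time. One must therefore rule out that entropy is stored over a long period and later spent on making a steep drop.

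We do this by arguing backwards in time. First, when $\int h_x^2$ is large and near its running maximum, a fixed fraction of it is carried by steep drops with nearly dry ends. Second, a localized logarithmic entropy shows that such a drop can persist only if there were much drier points in it, or next to it, at an earlier time. Third, local entropy grows at most linearly, so those points had been nearly dry for much longer, and almost no mass crossed them. Iterating the last two steps, with summable losses, we trace every steep drop back to the initial data.

Several ingredients are known. The entropies we use belong to the family of \cite{BBD,BP1}, and their localization follows \cite{BBD,Bernis1,BF}. The logarithmic entropy is an endpoint of that family; see \cite{Sauer} for its use in energy estimates. Linear growth of entropy was used in \cite{BCS} to limit the rate at which a dry region forms. The logarithmic relation between dissipation and apparent contact angle behind Lemma \ref{shape} is familiar from droplet spreading \cite{GO}. Our contribution is Lemma \ref{steep}, the backward iteration, and the resulting comparison of $h_x(t)$ with the maximal function of $h_0'$.

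Later work on (\ref{Pukh}) and related models includes convergence to equilibrium without rotation \cite{BCS}, propagation of the support and waiting times \cite{CT}, and the stability, bifurcations and slow dynamics of positive films \cite{JLLV,JLV,KLV}. We know of no earlier bound that is uniform in time for general data when $a_2a_3\ne0$.

\section{Uniform--in--time Bounds and Existence of Solutions}

Let $\Omega=\R/L\mathbb Z$ and $Q_T=\Omega\times(0,T)$. Let $a_0>0$, let $a_1,a_2,a_3\in\R$, and let $w\in C^{2+\gamma}(\Omega)$ for some $\gamma\in(0,1)$. Problem (P) is equation (\ref{main}) on $\Omega\times(0,\infty)$ with
\[
h(\cdot,0)=h_0\in H^1(\Omega),\qquad h_0\ge0,\qquad M=\int_\Omega h_0\,dx>0 .
\]
We write $\bar h=M/L$ and use the notion of solution from \cite{CPT}.

\begin{definition}\label{weak}
A generalized weak solution of \textup{(P)} is a function $h\ge0$ with $h(\cdot,0)=h_0$ such that, for every $T>0$,
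\begin{gather*}
h\in C^{1/2,1/8}_{x,t}(\overline Q_T)\cap L^\infty(0,T;H^1(\Omega)),\qquad h_t\in L^2(0,T;H^1(\Omega)'),\\
h\in C^{4,1}_{x,t}(\mathcal P_T),\qquad h^{3/2}h_{xxx}\in L^2(\mathcal P_T),\qquad\text{where }\mathcal P_T=Q_T\cap\{h>0\},
\end{gather*}
and, for all $\phi\in L^2(0,T;H^1(\Omega))$,
\[
\int_0^T\langle h_t,\phi\rangle\,dt=\iint_{\mathcal P_T}h^3(a_0h_{xxx}+a_1h_x+a_2w')\phi_x+a_3\iint_{Q_T}h\phi_x .
\]
\end{definition}

We do not assume uniqueness, and prove our estimate for every solution in the following class.

\begin{definition}\label{fe}
A generalized weak solution is a finite-entropy solution if
\begin{equation}\label{fe1}
h\in L^2(0,T;H^2(\Omega)),\qquad \sup_{0\le t\le T}\int_\Omega\frac{dx}{h(x,t)}<\infty\qquad\text{for every }T,
\end{equation}
and there is a set $\mathcal S\subset[0,\infty)$ of full measure, containing $0$, such that for $s\in\mathcal S$ and $t>s$
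\begin{equation}\label{fe2}
\|h_x(t)\|_2^2+a_0\int_s^t\!\!\int_{\{h>0\}}h^3h_{xxx}^2\le\|h_x(s)\|_2^2+\frac1{a_0}\int_s^t\!\!\int_\Omega h^3(a_1h_x+a_2w')^2 .
\end{equation}
\end{definition}

Global positive classical solutions belong to this class. So do the solutions constructed in \cite{CPT}; we verify this in Proposition \ref{CPTsol}.

\begin{theorem}[Uniform bound and absorbing ball]\label{Th1}
There are an absolute constant $C_0$, and a constant $R$ determined by $a_0$, $a_1$, $|a_2|\,\|w'\|_\infty$, $L$ and $M$, such that every finite-entropy solution of \textup{(P)} satisfies \textup{(\ref{bound})}. In particular,
\[
\sup_{t\ge0}\|h(t)\|_{H^1(\Omega)}<\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\|h_x(t)\|_2\le R .
\]
\end{theorem}

\begin{theorem}[Existence]\label{Th2}
For every nonnegative $h_0\in H^1(\Omega)$ with $M>0$, problem \textup{(P)} has a generalized weak solution that satisfies \textup{(\ref{bound})} with the same $R$ and $C_0$. It is bounded in $H^1(\Omega)$ uniformly in time. If $\log h_0\in L^1(\Omega)$, then $\limsup_{t\to\infty}\|h_x(t)\|_2\le R$.
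\end{theorem}

No ball absorbs all generalized weak solutions of a given mass. For $a_1=a_2=0$ and $0<\ell<L$, the periodically extended drop $h=6M\ell^{-3}(y(\ell-y))_+$, with $y=x-a_3t$, satisfies Definition \ref{weak}. It has $\|h_x(t)\|_2^2=12M^2/\ell^3$ for all $t$.

\subsection{Rescaled problem}

Let $h$ be a finite-entropy solution. Set
\[
u(x,t)=\bar h^{-1}h(Lx+a_3\kappa t,\kappa t),\qquad \kappa=L^4/(a_0\bar h^3),\qquad u_0=u(\cdot,0).
\]
We regard $u$ as a $1$-periodic function on $\R$. Spatial integrals without limits are over one period. Then $\int u=1$ and
\begin{equation}\label{u}
u_t+J_x=0,\qquad J=u^3(u_{xxx}+g),\qquad |g|\le b(1+|u_x|),
\end{equation}
where
\[
b=\max\Bigl\{1,\ \frac{|a_1|L^2}{a_0},\ \frac{|a_2|L^3\|w'\|_\infty}{a_0\bar h}\Bigr\}.
\]
For almost every $t$, the function $u(\cdot,t)$ is strictly positive, and hence $C^4$. Indeed, a nonnegative $H^2$ function is $O(|x-x_0|^{3/2})$ near a zero $x_0$, so its reciprocal is not integrable. With $E=\int u_x^2$ and $D=\int u^3u_{xxx}^2$, inequality (\ref{fe2}) becomes
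\begin{equation}\label{en}
E(t)+\int_s^tD\le E(s)+\int_s^t\!\!\int u^3g^2\qquad(s\in\mathcal S,\ t>s),
\end{equation}
where $\mathcal S$ now denotes the rescaled set. The main step is the following estimate.

\begin{proposition}\label{key}
There are an absolute constant $C_*$ and a constant $A_0=A_0(b)$ such that $E(t)\le\max\{A_0,C_*E(0)\}$ for all $t\ge0$.
\end{proposition}

The proof uses nothing about $g$ beyond the bound in (\ref{u}). It therefore also applies to finite-entropy solutions of the model with hydrostatic pressure studied in \cite{KLV}, with (\ref{en}) as the energy inequality.

For the rest of this section and in Appendix \ref{proofs}, we fix $t_*>0$, consider only times in $[0,t_*]$, and assume
\begin{equation}\label{H}
E(t)\le A\quad\text{on }[0,t_*],\qquad A\ge A_0 .
\end{equation}
The letters $c,C$ denote positive constants that depend only on $b$. We increase $A_0$ finitely many times, in a way that depends only on $b$.

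Since $\max u^{3/2}\le1+\frac32\int u^{1/2}|u_x|\le2A^{1/2}$, we have
\begin{equation}\label{hold}
u^3\le4A,\qquad |u(x,t)-u(y,t)|\le\sqrt{A|x-y|}.
\end{equation}
Thus $\int u^3g^2\le16b^2A^2$, and (\ref{en}) gives
\begin{align}
E(t)+\int_s^tD&\le E(s)+16b^2A^2(t-s)&&(s\in\mathcal S,\ t>s),\label{en2}\\
\int_s^t\!\!\int u^{-3}J^2&\le CA^2(1+t-s)&&(\text{all }s<t).\label{flux}
\end{align}

Intervals are closed. For an interval $I$, we write $\av{v}{I}$ for the mean of $v$ over $I$, $I^r$ for the closed $r$-neighbourhood of $I$, $I\pm r$ for its translates, and $2I$ for the concentric interval of twice the length. Cutoff functions are extended periodically.

\subsection{A priori estimates}

The lemmas of this subsection are proved in Appendix \ref{proofs}. Put
\[
G_\alpha(z)=\frac{z^{\alpha-1}}{(1-\alpha)(2-\alpha)}\quad(0\le\alpha<1),\qquad G_1(z)=-\log z,\qquad \beta=\frac1{200}.
\]

\begin{lemma}\label{ident}
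Let $0\le\alpha\le1$ and let $\zeta\in C^2$ be periodic. Then $\int\zeta G_\alpha(u)$ is absolutely continuous on bounded time intervals, and for almost every $t$
\[
\frac d{dt}\int\zeta G_\alpha(u)=\int(Vg-V_xu_{xx}),\qquad V=\zeta u^\alpha u_x-\frac{\zeta'u^{1+\alpha}}{2-\alpha}.
\]
\end{lemma}

\begin{lemma}\label{local}
Let $\alpha\in\{0,1-\beta\}$, let $K$ be an interval with $|K|\le1/2$, and let $0<r\le1/8$. There is a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $K$ and supported in $K^r$, such that for almost every $t$
\[
\frac d{dt}\int\zeta u^{\alpha-1}+c\int_K\bigl(u^\alpha u_{xx}^2+u^{\alpha-2}u_x^4\bigr)\le CAr^{-4}.
\]
\end{lemma}

To each \emph{level} $\lambda\ge A$ we attach a length, a height and a time:
\begin{equation}\label{par}
\rho=\lambda^{-5},\qquad\delta=\lambda^{-q},\qquad\tau=\delta^{-1/4},\qquad\text{where }q=10^5 .
\end{equation}
We call a point $z$ \emph{$\lambda$-dry at time $t$} if
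\[
u(z,s)\le\delta\qquad\text{for all }s\in[(t-\delta^{-1})_+,\,t].
\]
Replacing $\lambda$ by $\lambda^2$ replaces $\delta$ by $\delta^2$. The next two lemmas say that large entropy implies the presence of a dry point, and that little mass crosses a dry point.

\begin{lemma}\label{dry}
If $K$ is an interval with $|K|\le1/2$ and $\int_Ku^{-1}(x,t)\,dx\ge\delta^{-24}$, then $K$ contains a point that is $\lambda$-dry at time $t$.
\end{lemma}

\begin{lemma}\label{mass}
Let $|I|\le1/2$ and $0\le s_2-s_1\le\tau$. If $u\le\delta$ at both endpoints of $I$ throughout $[s_1,s_2]$, then $\bigl|\int_Iu(s_2)-\int_Iu(s_1)\bigr|\le\delta^{1/5}$.
\end{lemma}

We will often use the following consequence of (\ref{hold}). If, at some time, $u\le\delta$ at both endpoints of $I$ and $\av{u}{I}\ge\eta\ge1/\lambda$, then
\begin{equation}\label{obs}
|I|\ge\tfrac14\lambda^{-3},\qquad\text{and}\qquad u\le\eta/4\ \text{ within distance $\rho$ of either endpoint.}
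\end{equation}

The last estimate says that a steep drop can stay between two dry points only if it starts with a much larger entropy than Lemma \ref{dry} requires.

\begin{lemma}\label{steep}
There is $\ell_0=\ell_0(b)\in(0,1/4]$ with the following property. Let $\eta\ge1/\lambda$ and $|I|\le\min\{\ell_0,\eta\}$. Suppose that, throughout $[t_0,t_0+\tau]$, we have $u\le\delta$ at both endpoints of $I$ and $\av{u}{I}\ge\eta$. Then
\[
\int_{I-\rho}u^{-1}(x,t_0)\,dx\ge\delta^{-48}\qquad\text{and}\qquad\int_{I+\rho}u^{-1}(x,t_0)\,dx\ge\delta^{-48}.
\]
\end{lemma}

\subsection{Tracing a drop back to the initial time}

\begin{lemma}\label{step}
Let $\lambda\ge A$, $\eta\ge1/\lambda$ and $|I|\le\min\{\ell_0,\eta\}$. Suppose that both endpoints of $I$ are $\lambda$-dry at time $t$ and that $m:=\av{u(t)}{I}\ge2\eta$. Then there are $t'\in[0,t]$ and an interval $I'\subset I^\rho$ with
\[
\av{u(t')}{I'}\ge(1-1/\lambda)m
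\]
for which one of the following holds:
\begin{itemize}
\item[(A)] $t'=0$, and $u_0\le\delta$ at both endpoints of $I'$;
\item[(B)] $t'\le t-1$, and both endpoints of $I'$ are $\lambda^2$-dry at time $t'$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t_k=t-k\tau$. Starting from $I_0=I$, we construct intervals $I_k\subset I$, with $t_k\ge0$, such that
\begin{itemize}
\item[(i)] $|I_k|\le|I|-k\rho$;
\item[(ii)] $u\le\delta$ at both endpoints of $I_k$ throughout $[(t-\delta^{-1})_+,t_k]$;
\item[(iii)] $\av{u(t_k)}{I_k}\ge m-k\lambda^{-10}$.
\end{itemize}
Suppose that $I_k=[z_1,z_2]$ has been constructed. By (i), $k+1\le\lambda^5$. Hence $(k+1)\tau\le\delta^{-1}$ and $(k+1)\lambda^{-10}\le\lambda^{-2}m$. In particular (\ref{obs}) applies at time $t_k$, so $|I_k|\ge\lambda^{-3}/4$. Since $4\lambda^3\delta^{1/5}\le\lambda^{-10}$, Lemma \ref{mass} gives
\begin{equation}\label{mean}
\av{u(s)}{I_k}\ge m-(k+1)\lambda^{-10}\ge(1-\lambda^{-2})m\ge\eta\qquad\text{for }s\in[(t_{k+1})_+,t_k].
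\end{equation}
If $t_{k+1}\le0$, then (A) holds with $I'=I_k$.

If $t_{k+1}>0$, apply Lemma \ref{steep} on $[t_{k+1},t_k]$, and then Lemma \ref{dry} at level $\lambda^2$. We obtain points
\[
y_1\in[z_1-\rho,z_2-\rho],\qquad y_2\in[z_1+\rho,z_2+\rho]
\]
that are $\lambda^2$-dry at time $t_{k+1}$.

\smallskip\noindent
\emph{Case 1: one of $y_1,y_2$ lies in $[z_1+\rho,z_2-\rho]$.} This point cuts $I_k$ into two intervals, each of length at most $|I_k|-\rho$. Let $I_{k+1}$ be the one on which $u(t_{k+1})$ has the larger mean. Then (i)--(iii) hold for $k+1$.

\smallskip\noindent
\emph{Case 2: neither does.} Then $|y_i-z_i|\le\rho$ for $i=1,2$. Take $I'=[y_1,y_2]$ and $t'=t_{k+1}$. By (\ref{obs}), (\ref{mean}) and $\rho\le4\lambda^{-2}|I_k|$,
\[
\av{u(t')}{I'}\ge\frac{(1-\lambda^{-2})m|I_k|-\rho\eta/2}{|I_k|+2\rho}\ge\frac{1-2\lambda^{-2}}{1+8\lambda^{-2}}\,m\ge(1-1/\lambda)m .
\]
So (B) holds.

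\smallskip
By (i), Case 1 can occur only finitely often.
\end{proof}

\begin{proposition}\label{trace}
Let $\lambda\ge A$, $\eta\ge1/\lambda$ and $2|I|\le\min\{\ell_0,\eta\}$. If both endpoints of $I$ are $\lambda$-dry at time $t$ and $\av{u(t)}{I}\ge4\eta$, then
\[
\int_{2I}|u_0'|\,dx\ge\eta .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{step} repeatedly, with the same $\eta$, at the levels $\lambda_j=\lambda^{2^j}$, $j\ge0$, until (A) occurs. By (\ref{obs}) and the size of $A_0$,
\[
\sum_j\lambda_j^{-5}\le2\lambda^{-5}\le|I|/2,\qquad\prod_j(1-1/\lambda_j)\ge1/2 .
\]
So every interval produced lies in $2I$ and has mean height at least $2\eta$. The hypotheses of the lemma are therefore preserved. Each occurrence of (B) lowers the time by at least $1$, so (A) occurs after finitely many steps. Then $u_0$ takes both a value at most $\delta\le\eta$ and a value at least $2\eta$ in $2I$.
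\end{proof}

\subsection{Proof of the uniform bound}

Let $\mathcal Mf(x)=\sup_{I\ni x}\av{|f|}{I}$ be the maximal function. We first show that a point of large slope and moderate dissipation lies near a steep drop whose ends are exponentially thin.

\begin{lemma}\label{shape}
Let $v\in C^3(\R)$ be positive and $1$-periodic, with $v^3\le4A$. Suppose that
\[
\theta:=|v'(x_0)|\ge\tfrac12\sqrt A,\qquad\mathcal M\bigl(v^3(v''')^2\bigr)(x_0)\le\theta^{9/2}.
\]
Then there is an interval $U=[z_1,z_2]$ such that, with $H=\max_Uv$,
\begin{itemize}
\item[(a)] $v$ first increases and then decreases on $U$, and $|v'|\ge\frac\theta2\sqrt{1-v/H}$ there;
\item[(b)] $|U|\le8H/\theta$, \ $U\subset[x_0-9H/\theta,\,x_0+9H/\theta]$, \ and $\av{v}{U}\ge H/3$;
\item[(c)] $v(z_i)\le4H\exp(-c\,\theta^{3/2}/H)$ for $i=1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
After a reflection, $v'(x_0)=\theta$. Put $\varphi=v^{3/2}|v'''|$ and $P=(v')^2-2vv''$. Then
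\begin{equation}\label{P}
|P'|=2v^{-1/2}\varphi,\qquad(\sqrt v)''=-\frac P{4v^{3/2}},\qquad\Bigl(\frac{(v')^2}v\Bigr)'=P\Bigl(\frac1v\Bigr)' .
\end{equation}
Let $x_1\ge x_0$ be the first point at which $v''\le0$. On $[x_0,x_1]$ we have $v'\ge\theta$. Hence $P(x_1)\ge\theta^2$ and $x_1-x_0\le v(x_1)/\theta$. Let $(z_1,z_2)$ be the component of $\{P>\theta^2/4\}$ that contains $x_1$. It is bounded, because $P\le0$ at the minima of $v$.

By (\ref{P}), $\sqrt v$ is strictly concave on $U=[z_1,z_2]$. It has a unique maximum point $x_2\in(x_1,z_2]$ and is monotone on each side of it. Comparing $\sqrt v$ with a tent function gives $\av{v}{U}\ge H/3$. Integrating the last identity in (\ref{P}) from $x_2$ gives
\[
\frac{(v')^2}{v}\ge\frac{\theta^2}4\Bigl(\frac1v-\frac1H\Bigr)\quad\text{on }U,
\]
which is the inequality in (a). On either monotone branch, the set where $v\le y$ therefore has length at most
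\[
\frac2\theta\int_0^y\frac{ds}{\sqrt{1-s/H}}\le\frac{4y}\theta\qquad(0<y\le H).
\]
This proves (b). It also shows that $x-x_0\le5v(x)/\theta$ for $x\in[x_1,x_2]$.

By hypothesis and the Cauchy--Schwarz inequality, $\int_{x_0}^{x_0+y}\varphi\le\theta^{9/4}y$ for all $y>0$. An integration by parts gives
\[
|P(x_2)-P(x_1)|\le2\Bigl(\frac5\theta\Bigr)^{1/2}\int_0^{5H/\theta}\frac{\varphi(x_0+y)}{\sqrt y}\,dy\le20H^{1/2}\theta^{5/4}\le\frac{\theta^2}2 .
\]
In the last step we used $H^3\le16\theta^2$ and the size of $A_0$. Thus $P(x_2)\ge\theta^2/2$, whereas $P(z_i)=\theta^2/4$. In particular $x_2$ is an interior point, which completes (a).

By (b), $\int_U\varphi^2\le18H\theta^{7/2}$. By (a),
\[
\Bigl|\int_{x_2}^{z_i}\frac{dx}v\Bigr|\le\frac2\theta\int_{v(z_i)}^H\frac{ds}{s\sqrt{1-s/H}}\le\frac2\theta\log\frac{4H}{v(z_i)} .
\]
The first identity in (\ref{P}) and the Cauchy--Schwarz inequality now give
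\[
\frac{\theta^4}{16}\le|P(x_2)-P(z_i)|^2\le144\,H\theta^{5/2}\log\frac{4H}{v(z_i)} .
\]
This is (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $t_*>0$ and let $A=\sup_{[0,t_*]}E$. This is finite by Definition \ref{weak} and weak lower semicontinuity. We may assume $A\ge A_0$, so that (\ref{H}) holds. We must show that $A\le C_*E(0)$.

\smallskip\noindent
\emph{Step 1: choice of a time.} Choose $t_1\le t_*$ with $E(t_1)\ge3A/4$, and let $\tau_0=1/(64b^2A)$. If $t_1\le\tau_0$, then (\ref{en2}) with $s=0$ gives $A\le2E(0)$, and we are done. Otherwise put $W=[t_1-\tau_0,t_1]$. By (\ref{en2}), $E\ge A/2$ almost everywhere in $W$, and $\int_WD\le2A$. Hence $D\le CA^2$ on a subset of $W$ of measure at least $\tau_0/2$.

Consider the levels $\lambda=2^jA$, $j\ge0$. For each of them consider the intervals $K=[i\rho,(i+2)\rho]$, where $i$ is an integer with $0\le i\le1/\rho$. Let $\Sigma(t)=\int\zeta/u$, with $\zeta$ from Lemma \ref{local} for $\alpha=0$ and $r=\rho$. The function $\min\{\Sigma,\delta^{-24}\}$ is absolutely continuous. Almost everywhere, its derivative equals $\Sigma'$ on $\{\Sigma<\delta^{-24}\}$ and vanishes elsewhere. Lemma \ref{local} therefore gives
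\[
\int_{W\cap\{\Sigma<\delta^{-24}\}}\int_Ku^{-2}u_x^4\,dx\,dt\le C(\delta^{-24}+\lambda^{21})\le C\delta^{-24}.
\]
So the times in $W$ at which both $\Sigma<\delta^{-24}$ and $\int_Ku^{-2}u_x^4>\delta^{-25}$ form a set of measure at most $C\delta$. The union of these sets over all $\lambda$ and $K$ has measure at most $C\sum_j(2^jA)^{5-q}<\tau_0/4$.

We can thus fix a time $t\in W$, outside this union, at which $u$ is positive and $C^4$ and
\begin{equation}\label{good}
E(t)\ge A/2,\qquad D(t)\le CA^2 .
\end{equation}
By Lemma \ref{dry}, at this time and for all the pairs $(\lambda,K)$ above,
\begin{equation}\label{good2}
\int_Ku^{-2}u_x^4>\delta^{-25}\quad\Longrightarrow\quad K^\rho\text{ contains a $\lambda$-dry point.}
\end{equation}

\smallskip\noindent
\emph{Step 2: a pointwise bound.} We claim that at time $t$, for every $x_0$,
\begin{equation}\label{point}
|u_x(x_0)|\le\max\Bigl\{\tfrac12\sqrt A,\ \ \bigl(\mathcal M(u^3u_{xxx}^2)(x_0)\bigr)^{2/9},\ \ 480\,\mathcal M(u_0')(x_0)\Bigr\}.
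\end{equation}
Suppose that $\theta=|u_x(x_0)|$ exceeds the first two entries. Take $U=[z_1,z_2]$ and $H$ from Lemma \ref{shape}. Put $\eta=H/16$, and let $\lambda$ be the smallest level $2^jA$ with $\lambda\ge1/\eta$.

Either $\lambda=A$ or $\lambda<32/H$. Since $H\le2A^{1/3}$ and $\theta\ge\frac12\sqrt A$, in both cases $\theta^{3/2}/H\ge c\lambda^{5/12}$. By Lemma \ref{shape}(c),
\[
\eps_i:=u(z_i)\le8\lambda^{1/3}\exp(-c\lambda^{5/12})\le\delta^{26}.
\]
On the part of $U$ next to $z_i$ where $u\le2\eps_i$, Lemma \ref{shape}(a) gives $|u_x|\ge1$. This part has length at most $\eps_i\le\rho$, so modulo $1$ it lies in one of the intervals $K$. Its contribution to $\int_Ku^{-2}u_x^4$ is at least
\[
\int_{\eps_i}^{2\eps_i}s^{-2}\,ds=\frac1{2\eps_i}>\delta^{-25}.
\]
By (\ref{good2}), there are points $y_i$ with $|y_i-z_i|\le3\rho$ that are $\lambda$-dry at time $t$.

By (\ref{hold}), $|U|\ge H^2/(4A)\ge64\lambda^{-3}$, so $6\rho\le\lambda^{-2}|U|$. The interval $I=[y_1,y_2]$ therefore satisfies
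\[
|I|\le\frac{9H}\theta,\qquad\av{u}{I}\ge\frac{H/3-\lambda^{-2}H}{1+\lambda^{-2}}\ge4\eta,\qquad 2I\subset\Bigl[x_0-\frac{15H}\theta,\,x_0+\frac{15H}\theta\Bigr].
\]
Also $2|I|\le\min\{\ell_0,\eta\}$, because $H/\theta\le4A^{-1/6}$ and $\theta\ge288$. Proposition \ref{trace} gives $\int_{2I}|u_0'|\ge H/16$. Hence $\mathcal M(u_0')(x_0)\ge\theta/480$, which proves (\ref{point}).

\smallskip\noindent
\emph{Step 3: conclusion.} Square (\ref{point}) and integrate over a period. By Lemma \ref{HL} and (\ref{good}),
\[
\frac A2\le E(t)\le\frac A4+C_{\mathcal M}D(t)^{4/9}+480^2C_{\mathcal M}E(0)\le\frac A4+CA^{8/9}+480^2C_{\mathcal M}E(0).
\]
For $A_0$ large, $CA^{8/9}\le A/8$. Thus $A\le C_*E(0)$ with $C_*=8\cdot480^2C_{\mathcal M}$. Neither $A_0$ nor $C_*$ depends on $t_*$.
\end{proof}

\section{Long--time behaviour of solutions}

The entropy does not appear in Proposition \ref{key}, so we can restart that estimate at a time when $E$ is moderate. The logarithmic entropy provides such a time.

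\begin{proof}[Proof of Theorem \ref{Th1}]
For $s\in\mathcal S$, Proposition \ref{key} applies to $u(\cdot,s+\cdot)$. Hence
\begin{equation}\label{restart}
E(t)\le\max\{A_0,C_*E(s)\}\qquad(s\in\mathcal S,\ t\ge s).
\end{equation}
Let $\mathcal H(t)=-\int\log u$. By Jensen's inequality, $\mathcal H\ge0$. Lemma \ref{ident} with $\alpha=1$ and $\zeta=1$ gives
\[
\mathcal H'=-\int uu_{xx}^2+\int uu_xg .
\]
Since $\int u=1$, we have $E^2=(\int uu_{xx})^2\le\int uu_{xx}^2$ and $u\le1+E^{1/2}$. At almost every time with $E\ge64b^2$, it follows that
\[
\mathcal H'\le-E^2+b(1+E^{1/2})(E^{1/2}+E)\le-E^2+4bE^{3/2}\le-\tfrac12E^2 .
\]
Given $t>0$, put $\Lambda=\max\{64b^2,(2\mathcal H(0)/t)^{1/2}\}$. If $E>\Lambda$ almost everywhere in $(0,t)$, then $\mathcal H(t)<0$, which is impossible. So $E(s)\le\Lambda$ for some $s\in\mathcal S\cap(0,t)$. Using (\ref{restart}) with this $s$ and with $s=0$, we obtain
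\[
E(t)\le A_0+64b^2C_*+C_*\min\bigl\{E(0),\,(2\mathcal H(0)/t)^{1/2}\bigr\}.
\]
Finally, $\|h_x(\kappa t)\|_2^2=\bar h^2E(t)/L$ and $\mathcal H(0)=\mathcal L(h_0)/L$. This gives (\ref{bound}) with
\[
R^2=\bar h^2(A_0+64b^2C_*)/L,\qquad C_0^2=\sqrt2\,C_* .
\]
The remaining assertions follow because mass is conserved and (\ref{fe1}) implies $\mathcal L(h_0)<\infty$.
\end{proof}

\section{Existence of solutions for nonnegative initial data}

We use the following result of \cite{CPT} (Theorems 1 and 3 and Lemmas 3.1 and 3.3, in the numbering of the arXiv version). For periodic nonnegative $h_0\in H^1$ with $\int1/h_0<\infty$, and in particular for smooth positive $h_0$, problem (P) has a generalized weak solution $h$. It is built on successive intervals $[T_n,T_{n+1}]$, with $T_0=0$ and $T_n\to\infty$. On each interval, $h$ is the uniform limit of a sequence of positive classical solutions $h_\eps$ of (\ref{main}) with $h^3$ replaced by $f_\eps(h)=h^4/(h+\eps)$. Their initial values converge to $h(T_n)$ in $H^1$. They are bounded in $L^\infty_tH^1_x\cap L^2_tH^2_x$, and $\sup_t\int1/h_\eps$ is bounded independently of $\eps$.

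\begin{proposition}\label{CPTsol}
Every solution obtained in this way is a finite-entropy solution.
\end{proposition}

\begin{proof}
Weak compactness and Fatou's lemma give (\ref{fe1}). Multiplying the equation for $h_\eps$ by $-h_{\eps,xx}$ and using Young's inequality gives
\[
\frac d{dt}\int_\Omega h_{\eps,x}^2+a_0\int_\Omega f_\eps(h_\eps)h_{\eps,xxx}^2\le\frac1{a_0}\int_\Omega f_\eps(h_\eps)(a_1h_{\eps,x}+a_2w')^2 .
\]
By interpolation, $h_\eps\to h$ in $L^2(T_n,T_{n+1};H^1)$. Along a subsequence, $h_\eps(s)\to h(s)$ in $H^1$ for $s=T_n$ and for almost every $s\in(T_n,T_{n+1})$. Integrate from such an $s$ to any $t\in(s,T_{n+1}]$. The right-hand side converges. On the left we use weak lower semicontinuity, for the dissipation on compact subsets of $\{h>0\}$. This proves (\ref{fe2}) within $[T_n,T_{n+1}]$. Adding the inequalities over consecutive intervals proves it in general.
\end{proof}

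\begin{proof}[Proof of Theorem \ref{Th2}]
Let $\omega_k$ be a sequence of nonnegative mollifiers and put
\[
h_0^k=(1-1/k)\,\omega_k*h_0+\bar h/k .
\]
These functions are smooth and positive, have mass $M$, and converge to $h_0$ in $H^1$. By convexity, $\|(h_0^k)'\|_2\le\|h_0'\|_2$ and $\mathcal L(h_0^k)\le\mathcal L(h_0)$. Let $h^k$ be corresponding solutions from Proposition \ref{CPTsol}. By Theorem \ref{Th1}, $\|h^k_x(t)\|_2$ is bounded by the right-hand side of (\ref{bound}).

We pass to the limit as in \cite[Sections 2 and 3]{BF}. By (\ref{fe2}), $(h^k)^{3/2}h^k_{xxx}$ is bounded in $L^2(Q_T)$ for each $T$. Hence so is
\[
J^k=(h^k)^3(a_0h^k_{xxx}+a_1h^k_x+a_2w').
\]
The bounds on $J^k$ and $h^k_x$ imply that $h^k_t$ is bounded in $L^2(0,T;H^1(\Omega)')$ and that $h^k$ is bounded in $C^{1/2,1/8}_{x,t}(\overline Q_T)$. Along a diagonal subsequence, $h^k\to h\ge0$ uniformly and $J^k\rightharpoonup J^\infty$ in $L^2$, on every $Q_T$.

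On compact subsets of $\mathcal P_T$ the equations are uniformly parabolic for large $k$. Interior Schauder estimates give $h\in C^{4,1}_{x,t}(\mathcal P_T)$ and $J^\infty=h^3(a_0h_{xxx}+a_1h_x+a_2w')$ there. On $\{h=0\}$ we have $J^\infty=0$, because the $L^2$ norm of $J^k$ on that set is at most a constant times $\sup_{\{h=0\}}(h^k)^{3/2}$. Thus the weak formulation holds. Lower semicontinuity gives $h^{3/2}h_{xxx}\in L^2(\mathcal P_T)$, and (\ref{bound}) for every $t>0$.
\end{proof}

\appendix

\section{Proofs of A Priori Estimates}\label{proofs}

\begin{proof}[Proof of Lemma \ref{ident}]
For $\sigma>0$, the function $\zeta G_\alpha'(u+\sigma)$ belongs to $L^2_tH^1_x$ on bounded time intervals. The chain rule for $u\in L^2_tH^1_x$ with $u_t\in L^2_t(H^1_x)'$ gives
\[
\int\zeta G_\alpha(u+\sigma)\Big|_s^t=\int_s^t\!\!\int V^\sigma(u_{xxx}+g)=\int_s^t\!\!\int(V^\sigma g-V^\sigma_xu_{xx}),
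\]
where
\[
V^\sigma=\frac{\zeta u^3u_x}{(u+\sigma)^{3-\alpha}}-\frac{\zeta'u^3}{(2-\alpha)(u+\sigma)^{2-\alpha}} .
\]
The integration by parts is legitimate because $u$ is positive and $C^4$ at almost every time.

Uniformly in $\sigma$, the sum $|V^\sigma|+|V^\sigma_x|$ is bounded by a multiple of $1+|u_x|+|u_{xx}|+u_x^2/u$. This function is square integrable in space and time, since
\[
\int u^{-2}u_x^4=3\int u^{-1}u_x^2u_{xx}\qquad\text{implies}\qquad\int u^{-2}u_x^4\le9\int u_{xx}^2 .
\]
Let $\sigma\to0$. Dominated convergence applies on the right, and also on the left by (\ref{fe1}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Take $\zeta=\phi^4$, where $0\le\phi\le1$ is smooth, equals $1$ on $K$, is supported in $K^r$, and satisfies $|\phi^{(j)}|\le Cr^{-j}$ for $j=1,2$. Then $|\zeta'|\le C\phi^3/r$ and $|\zeta''|\le C\phi^2/r^2$. At a time when $u>0$, put
\[
X=\int\zeta u^\alpha u_{xx}^2,\qquad Y=\int\zeta u^{\alpha-2}u_x^4,\qquad Z=r^{-4}\int(1+u)^{2+\alpha}\le CAr^{-4}.
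\]
Integration by parts gives
\begin{equation}\label{ibp}
\int\zeta u^{\alpha-1}u_x^2u_{xx}=\frac{1-\alpha}3\,Y-\frac13\int\zeta'u^{\alpha-1}u_x^3 .
\end{equation}
By H\"older's inequality, the last integral is at most $CY^{3/4}Z^{1/4}$ in absolute value, and the left side is at most $X^{1/2}Y^{1/2}$. Since $1-\alpha\ge\beta$, it follows that $Y\le C(X+Z)$.

Next,
\[
V_x=\zeta u^\alpha u_{xx}+\alpha\zeta u^{\alpha-1}u_x^2+\frac{1-2\alpha}{2-\alpha}\zeta'u^\alpha u_x-\frac{\zeta''u^{1+\alpha}}{2-\alpha}.
\]
By (\ref{ibp}), the inequality $\alpha(1-\alpha)\ge0$, and H\"older's inequality,
\[
-\int V_xu_{xx}\le-X+C\bigl(Y^{3/4}Z^{1/4}+X^{1/2}Y^{1/4}Z^{1/4}+X^{1/2}Z^{1/2}\bigr).
\]
Also $|Vg|\le C\bigl(\zeta u^\alpha u_x^2+r^{-2}(1+u)^{2+\alpha}\bigr)$, so $\int|Vg|\le C(Y^{1/2}Z^{1/2}+Z)$. Lemma \ref{ident}, Young's inequality and $Y\le C(X+Z)$ now give
\[
\frac d{dt}\int\zeta G_\alpha(u)\le-c(X+Y)+CZ .\qedhere
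\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{dry}]
Let $r=\delta^4$. Divide $K$ into at most $1/r$ intervals of length at most $r$. On one of them, say $K_1$, we have $\int_{K_1}u^{-1}(t)\ge\delta^{-20}$. For $s\in[(t-\delta^{-1})_+,t]$, Lemma \ref{local} with $\alpha=0$ gives
\[
\int_{K_1^r}u^{-1}(s)\ge\delta^{-20}-CA\delta^{-17}\ge1 .
\]
Thus $\min_{K_1^r}u(s)\le3r$. By (\ref{hold}), every $z\in K_1$ satisfies $u(z,s)\le3r+\sqrt{2Ar}\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mass}]
Let $r=\delta^2/A$. By (\ref{hold}), $u\le2\delta$ on $I^r\setminus I$ throughout $[s_1,s_2]$. Test (\ref{u}) with the continuous piecewise linear function that equals $1$ on $I$ and $0$ outside $I^r$. By the Cauchy--Schwarz inequality and (\ref{flux}),
\begin{align*}
\Bigl|\int_Iu(s_2)-\int_Iu(s_1)\Bigr|&\le4r\delta+\frac1r\int_{s_1}^{s_2}\!\!\int_{I^r\setminus I}|J|\\
&\le4r\delta+\frac Cr\,(r\delta^3\tau)^{1/2}(A^2\tau)^{1/2}\le CA^{3/2}\delta^{1/4}\le\delta^{1/5}.\qedhere
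\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{steep}]
Reflection in $x$ preserves the form of (\ref{u}), so it suffices to treat $I+\rho$. Let $\ell=|I|$, and translate so that $I=[-\rho,d]$ with $d=\ell-\rho$. Suppose, for a contradiction, that $\int_0^\ell u^{-1}(t_0)<\delta^{-48}$. By H\"older's inequality,
\begin{equation}\label{small}
\int_0^\ell u^{-\beta}(x,t_0)\,dx\le\delta^{-48\beta}=\delta^{1/100}\tau .
\end{equation}
Put $r=\delta^{1/2}$, $d'=d-r$ and $B=[d',d]$. We have $r\le\rho$, and $\ell>3\rho$ by (\ref{obs}). Hence $B^\rho\subset[0,\ell]$.

Let $\zeta=x_+^3\psi(x)$, where $0\le\psi\le1$ is smooth, $\psi=1$ for $x\le d'$, $\psi=0$ for $x\ge d$, and $|\psi^{(j)}|\le Cr^{-j}$ for $j\le3$. Then $0\le\zeta\le1$ and $\zeta''$ is Lipschitz. We use Lemma \ref{ident} with $\alpha=1$, for which
\[
V=\zeta uu_x-\zeta'u^2,\qquad V_x=\zeta uu_{xx}+\zeta u_x^2-\zeta'uu_x-\zeta''u^2 .
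\]
Integration by parts gives
\begin{align*}
\int\zeta u_x^2u_{xx}&=-\tfrac13\int\zeta'u_x^3=\tfrac23\int\zeta'uu_xu_{xx}+\tfrac13\int\zeta''uu_x^2,\\
-\int\zeta''u^2u_{xx}&=2\int\zeta''uu_x^2+\int\zeta'''u^2u_x .
\end{align*}
Therefore
\begin{equation}\label{log}
\frac d{dt}\int\zeta\log u=\int_0^d(\Gamma-Vg),
\end{equation}
where
\[
\Gamma=u\bigl(\zeta u_{xx}^2-\tfrac13\zeta'u_xu_{xx}+\tfrac73\zeta''u_x^2+\zeta'''uu_x\bigr).
\]
We estimate the integral separately on $[0,d']$ and on $B$, at almost every time in $[t_0,t_0+\tau]$.

\smallskip\noindent
\emph{Step 1: the interval $[0,d']$.} Here $\zeta=x^3$, so
\[
\Gamma=u\bigl(x^3u_{xx}^2-x^2u_xu_{xx}+14xu_x^2\bigr)+2(u^3)_x\ge13\,xuu_x^2+2(u^3)_x .
\]
Put $F=\int_0^{d'}xuu_x^2$ and $N=\ell^{-1}\int_0^{d'}u^3$. From
\[
\int_0^{d'}u^3=d'u(d')^3-3\int_0^{d'}xu^2u_x
\]
we get $N\le u(d')^3+3\sqrt{FN}$, and so $N\le2u(d')^3+9F$. Hence
\[
\int_0^{d'}\Gamma\ge4F+N-2u(0)^3 .
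\]
For $0\le x\le d'$, Young's inequality gives
\[
|Vg|\le b\,(x^3u|u_x|+3x^2u^2)(1+|u_x|)\le C_1\bigl(\ell^2xuu_x^2+\ell u^3+\ell^4\bigr)
\]
with $C_1=C_1(b)$. Choose $\ell_0\le1/4$ so that $C_1\ell_0^2\le1/8$. Since $\ell\le\min\{\ell_0,\eta\}$,
\[
\int_0^{d'}|Vg|\le\tfrac18(F+N+\eta^3).
\]
By Jensen's inequality, $\int_Iu^3\ge\ell\eta^3$. By (\ref{obs}), $u\le\eta/4$ on $[-\rho,0]\cup B$. Thus $N\ge\frac{63}{64}\eta^3$ and $2u(0)^3\le\eta^3/32$. Altogether,
\begin{equation}\label{bulk}
\int_0^{d'}(\Gamma-Vg)\ge\tfrac78N-\tfrac5{32}\eta^3\ge\tfrac12\eta^3\ge\tfrac12\lambda^{-3}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the interval $B$.} Now let $\alpha=1-\beta$ and
\[
\mathcal Y(t)=\int_B\bigl(u^\alpha u_{xx}^2+u^{\alpha-2}u_x^4\bigr).
\]
Apply Lemma \ref{local} to $B$, with cutoff radius $\rho$. By (\ref{small}),
\begin{equation}\label{Y}
\int_{t_0}^{t_0+\tau}\mathcal Y\,dt\le C(\delta^{1/100}+A\rho^{-4})\tau\le C\lambda^{21}\tau .
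\end{equation}
The derivative of $u^{(2+\alpha)/4}$ has $L^4(B)$ norm at most $\mathcal Y^{1/4}$, and $u(d)\le\delta=r^2$. Hence
\[
\max_Bu^{2+\alpha}\le8(\delta^{2+\alpha}+r^3\mathcal Y)\le8r^3(1+\mathcal Y).
\]
By (\ref{hold}), we also have $u\le\delta+\sqrt{Ar}\le\delta^{1/5}$ on $B$. So $u^\beta\le\delta^{\beta/5}=\lambda^{-100}$ there.

On $B$ we have $|\zeta^{(j)}|\le Cr^{-j}$. Young's inequality, including $r^{-2}uu_x^2\le u^{-1}u_x^4+r^{-4}u^3$, gives
\[
|\Gamma|+|Vg|\le C\bigl(uu_{xx}^2+u^{-1}u_x^4+r^{-4}u^3+u\bigr).
\]
Extracting the factor $u^\beta$ from each term, we obtain
\begin{equation}\label{edge}
\int_B\bigl(|\Gamma|+|Vg|\bigr)\le C\lambda^{-100}(1+\mathcal Y).
\end{equation}

\smallskip\noindent
\emph{Step 3: integration in time.} By (\ref{log})--(\ref{edge}),
\[
\int\zeta\log u\,\Big|_{t_0}^{t_0+\tau}\ge\bigl(\tfrac12\lambda^{-3}-C\lambda^{-79}\bigr)\tau .
\]
On the other hand, $\log u\le u$ and $-\log u\le u^{-\beta}/\beta$. By (\ref{small}), the left side is at most $1+200\,\delta^{1/100}\tau$. Dividing by $\tau$ gives
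\[
\tfrac12\lambda^{-3}\le C\lambda^{-79}+\delta^{1/4}+200\,\delta^{1/100}.
\]
By (\ref{par}), this is false for all $\lambda\ge A_0$ once $A_0$ is large enough.
\end{proof}

\section{Results used from real analysis}

\begin{lemma}\label{HL}
There is an absolute constant $C_{\mathcal M}\ge1$ such that every measurable $1$-periodic function $f$ satisfies
\[
\int_0^1(\mathcal Mf)^2\le C_{\mathcal M}\int_0^1f^2,\qquad\int_0^1(\mathcal Mf)^{4/9}\le C_{\mathcal M}\Bigl(\int_0^1|f|\Bigr)^{4/9}.
\]
\end{lemma}

By periodicity, $\mathcal Mf\le2\mathcal M(f\mathbf 1_{[-1,2]})$ on $[0,1]$. The first bound then follows from the Hardy--Littlewood maximal theorem in $L^2$ \cite[Chapter I]{Stein}. The second follows by integrating the weak type $(1,1)$ inequality of the same theorem.

\end{document}
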